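\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def \RR {\mathbb R}
\def \CC {\mathbb C}
\def \KK {\mathbb K}
\def \EE {\mathbb E}
\def \eps {\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On Computing $2$-Summing Norms and \\ Cotype Constants with $k$ Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much is lost when the $2$-summing norm of an
operator of rank $n$, or the Gaussian cotype $2$ constant of an
$n$-dimensional normed space, is computed with only $k$ vectors.
For every ratio $k/n$, and for real as well as complex scalars, the
optimal factor is given by the moment of order $1/2$ of the
Marchenko-Pastur law. The proof selects contact points of an
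extremal ellipsoid, and rests on a comparison between determinantal
and Poisson sampling.
\end{abstract}

\section{Introduction}
All spaces are over a field $\KK$, which is either $\RR$ or $\CC$.
Vectors in $\KK^n$ are columns, $x^*y$ is the standard scalar
product, $|x|$ is the Euclidean norm, and
$\ell_2^n = (\KK^n, |\cdot|)$. Inequalities between self adjoint
matrices refer to the positive semi-definite order. For an operator
$T: X \to Y$ between normed spaces and an integer $k \geq 1$, let
$$ \pi_2^{(k)}(T) = \sup \left\{ \Big( \sum_{i=1}^k \|Tx_i\|^2 \Big)^{1/2} \ ; \
\sum_{i=1}^k |f(x_i)|^2 \leq \|f\|^2 \ \text{ for all } f \in X^* \right\}. $$
When $X = \ell_2^n$, the constraint reads $\sum x_i x_i^* \leq Id$.
The $2$-summing norm of $T$ is $\pi_2(T) = \sup_k \pi_2^{(k)}(T)$.

Answering a question of Figiel, Tomczak-Jaegermann \cite{T1} showed
that $\pi_2^{(n)}(T) \geq c \, \pi_2(T)$ for all operators of rank
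$n$, and placed the best universal constant $c$ between $1/2$ and
$\cos(\pi/12)$. The lower bound was later raised to $1/\sqrt{2}$
\cite[p. 143]{T2}; see \cite{Sz, JS} for other summing norms. We
are interested in the best constant when an arbitrary number $k$ of
vectors is allowed.

\medskip For $\lambda > 0$ write $t_{\pm} = (1 \pm \sqrt{\lambda})^2$.
The Marchenko-Pastur law $\nu_{\lambda}$ is the probability measure
which has density $\sqrt{(t_+ - t)(t - t_-)}/(2 \pi t)$ on
$[t_-, t_+]$, and an atom of mass $\max \{1 - \lambda, 0\}$ at the
origin. Set $\gamma(0) = 0$ and
$$ \gamma(\lambda) = \frac{1}{\sqrt{\lambda}} \int \sqrt{t} \, d\nu_{\lambda}(t). $$
This function increases from $0$ to $1$. It satisfies
$\gamma(1) = \frac{8}{3\pi}$, and
$\gamma(\lambda) = 1 - \frac{1}{8 \lambda} + O(\lambda^{-2})$ as
$\lambda \to \infty$ (Lemma \ref{gamma}). The two halves of the
following theorem are proved in Section \ref{contact} and in
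Section \ref{gaussian}.

\begin{theorem}
Let $k, n \geq 1$, and let $T$ be an operator of rank at most $n$.
Then
\begin{equation}
\pi_2^{(k)}(T) \geq \gamma(k/n) \, \pi_2(T). \label{main_ineq}
\end{equation}
Conversely, for any $\eps > 0$ and any sufficiently large $n$, there
is a non-zero operator $T$ defined on $\ell_2^n$ such that
$\pi_2^{(k)}(T) \leq (\gamma(k/n) + \eps) \pi_2(T)$ for all $k$
simultaneously. \label{summing}
\end{theorem}

Thus the best constant in the theorem of Tomczak-Jaegermann is
$\frac{8}{3\pi} = 0.8488...$, and in high dimension the number of
vectors that guarantees a small relative error $\eps$ is
asymptotically $\frac{n}{8\eps}$.

\medskip The result of \cite{T1} was applied there to type and
cotype. Let $g_1, g_2, ...$ be independent standard Gaussian
variables in $\KK$. For a normed space $X$, denote by $C_2^{(k)}(X)$
and $T_2^{(k)}(X)$ the least constants such that for any
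$x_1,..,x_k \in X$,
$$ \frac{1}{C_2^{(k)}(X)} \Big( \sum_i \|x_i\|^2 \Big)^{1/2} \leq
\Big( \EE \Big\| \sum_i g_i x_i \Big\|^2 \Big)^{1/2} \leq
T_2^{(k)}(X) \Big( \sum_i \|x_i\|^2 \Big)^{1/2}. $$
Their suprema over $k$ are the Gaussian cotype $2$ and type $2$
constants, $C_2(X)$ and $T_2(X)$. Here an extremal example has to be
a space rather than an operator. We construct such spaces in
Section \ref{cotype_section}.

\begin{theorem}
Let $X$ be an $n$-dimensional normed space. Then for any $k \geq 1$,
$$ C_2^{(k)}(X) \geq \gamma(k/n) \, C_2(X), \qquad
T_2^{(k)}(X) \geq \gamma(k/n) \, T_2(X). $$
The first inequality is optimal: for any $\lambda, \eps > 0$ there
are spaces $X$ of arbitrarily large finite dimension such that
$C_2^{(k)}(X) \leq (\gamma(\lambda) + \eps) C_2(X)$ whenever
$k \leq \lambda \dim X$. \label{cotype}
\end{theorem}

A measure $\mu$ on the unit sphere of $\ell_2^n$ is called isotropic
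if $\int yy^* d\mu(y) = Id$. Its total mass is then $n$. The lower
bounds in both theorems come from the next proposition, whose proof
occupies Section \ref{sampling}.

\begin{proposition}
Let $\mu$ be a finitely supported isotropic measure, and let
$k \geq 1$. There exist random vectors $y_1,..,y_k$, each with law
$\mu / n$, such that for any matrix $B \geq 0$ with eigenvalues
$b_1,..,b_n$,
$$ \EE \log \det \Big( Id + B \sum_{i=1}^k y_i y_i^* \Big) \geq
\sum_{j=1}^n \int \log (1 + b_j t) \, d\nu_{k/n}(t). $$
\label{selection}
\end{proposition}

The vectors are chosen by volume sampling \cite{DRVW}. Selection
theorems in which an arbitrary isotropic system does as well as a
Gaussian one are known from the work of Marcus, Spielman and
Srivastava \cite{MSS}, where one eigenvalue is controlled at a time.
We need to control the entire spectrum, with an arbitrary weight
$B$. The Gaussian computation behind the number $\frac{8}{3\pi}$
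appears in the work of Montanaro \cite{M} on distinguishing random
quantum states, and in that of Bandeira, Kennedy and Singer
\cite{BKS} on the little Grothendieck problem. For complex scalars,
related dimension-free comparisons were obtained in the language of
quantum measurements by Kotowski and Oszmaniec \cite{KO}.

\section{Contact points}
\label{contact}

Klartag \cite{K} showed that for any Euclidean structure and any
symmetric convex body, the inscribed ellipsoid whose quadratic form
has the least trace carries an isotropic measure on its contact
points. We include a proof in the form that we need, which covers
complex scalars too.

\begin{lemma}
Let $\|\cdot\|$ be a norm on $\KK^n$. There exist a positive
definite matrix $A$ and a finitely supported isotropic measure $\mu$
such that for any $x \in \KK^n$ and any $y$ in the support of $\mu$,
\begin{equation}
\frac{|x^* A y|^2}{y^* A y} \leq \|x\|^2 \leq x^* A x. \label{sandwich}
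\end{equation}
\label{ellipsoid}
\end{lemma}

\emph{Proof:} By compactness, among the self adjoint matrices that
satisfy the right-hand inequality there is one, $A$, of least trace.
It is positive definite. Let
$C = \{ y \, ; \, |y| = 1, \ \|y\|^2 = y^* A y \}$, a non-empty
compact set. Suppose that $\frac{1}{n} Id$ is not in the convex hull
of $\{ yy^* ; y \in C \}$. We separate, and subtract a multiple of
$Id$ from the separating matrix. This gives a self adjoint $H$ with
$\tr H < 0$ and $y^* H y > 0$ on $C$. The last inequality persists
in a neighborhood of $C$ in the sphere, and outside this
neighborhood $y^* A y - \|y\|^2$ is bounded away from zero. Hence
$A + tH$ is admissible for small $t > 0$, contrary to the minimality
of $\tr A$. So there is a finitely supported isotropic measure on
$C$.

Let $y \in C$, and let $f$ be a functional with $f(y) = \|y\|$ and
$|f(x)| \leq \|x\|$ for all $x$. With respect to the Hilbert norm
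$\sqrt{x^* A x}$, the functional $f$ has norm one and attains it at
$y$. Therefore $f(x) = y^* A x / \sqrt{y^* A y}$, and the left-hand
inequality follows. \hfill $\square$

\medskip We now deduce (\ref{main_ineq}) from Proposition
\ref{selection}. Consider first a norm on $\KK^n$. Take $A$ and
$\mu$ from Lemma \ref{ellipsoid}, and $y_1,..,y_k$ from the
proposition. Write $\lambda = k/n$, and let $Y$ be the $n \times k$
matrix with columns $y_i$. Denote by $\|\cdot\|_1$ the sum of the
singular values. Since
$$ \sqrt{t} = \frac{1}{2\pi} \int_0^{\infty} \log(1 + st) \, s^{-3/2} ds
\qquad (t \geq 0), $$
the proposition, applied with $B = sA^2$, gives
\begin{equation}
\EE \|AY\|_1 = \frac{1}{2\pi} \int_0^{\infty}
\EE \log \det (Id + s A^2 YY^*) \, \frac{ds}{s^{3/2}}
\geq \sqrt{\lambda} \, \gamma(\lambda) \tr A. \label{nuclear}
\end{equation}
Let $P$ be the maximum of $( \sum_{i=1}^k \|z_i\|^2 )^{1/2}$ subject
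to $\sum z_i z_i^* \leq Id$. By the polar decomposition,
$\|AY\|_1 = \tr (V^* A Y)$ for some $n \times k$ contraction $V$.
The columns $z_i$ of $V$ satisfy $\sum z_i z_i^* \leq Id$, so by
(\ref{sandwich}),
$$ \|AY\|_1 = \sum_{i=1}^k z_i^* A y_i \leq
\sum_{i=1}^k \|z_i\| \sqrt{y_i^* A y_i} \leq
P \Big( \sum_{i=1}^k y_i^* A y_i \Big)^{1/2}. $$
Each $y_i$ has law $\mu/n$, hence
$\EE \sum y_i^* A y_i = \lambda \tr A$. Taking expectations and
comparing with (\ref{nuclear}), we obtain
\begin{equation}
P^2 \geq \gamma^2(\lambda) \tr A. \label{P_bound}
\end{equation}

Now let $T: X \to Y$ have rank at most $n$, and let $x_1,..,x_m$ be
admissible in the definition of $\pi_2^{(m)}(T)$. Adding zeros, we
may assume that $m \geq n$. The operator $u: \ell_2^m \to X$ with
$u e_i = x_i$ is a contraction. Choose an $n$-dimensional subspace
$L \subset \ell_2^m$ that contains $(\ker Tu)^{\perp}$, and equip it
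with the norm $( \|Tuz\|^2 + \eps |z|^2 )^{1/2}$. Let $A$ and $P$
correspond to this norm. The orthogonal projections $w_i$ of the
vectors $e_i$ onto $L$ satisfy $Tuw_i = Tx_i$ and
$\sum w_i w_i^* = Id_L$. Thus
$\sum \|Tx_i\|^2 \leq \sum w_i^* A w_i = \tr A$. On the other hand,
if $\sum z_i z_i^* \leq Id_L$, then the vectors $u z_i$ are
admissible for $\pi_2^{(k)}(T)$ and $\sum |z_i|^2 \leq n$. By
(\ref{P_bound}),
$$ \pi_2^{(k)}(T)^2 + \eps n \geq P^2 \geq \gamma^2(k/n) \sum_{i=1}^m \|Tx_i\|^2. $$
Letting $\eps \to 0$ proves (\ref{main_ineq}).

\section{Determinantal and Poisson sampling}
\label{sampling}

In this section we prove Proposition \ref{selection}. We replace a
part of the sample by Poisson points, in a way that depends on $B$.
This can only decrease the expected log-determinant, and the new
sample has an explicit density from which the expectation may be
estimated.

\medskip By continuity we may assume that $B$ is positive definite.
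We work in an orthonormal basis in which $B$ is diagonal, and write
$y(j)$ for the coordinates of $y$. Let $\Omega$ be the support of
$\mu$, and let $\mu_y$ be the mass of $y \in \Omega$. For a family of
numbers $w$ and a set of indices $S$, we abbreviate
$w^S = \prod_{s \in S} w_s$. If $J \subset \{1,..,n\}$ and
$S \subset \Omega$ have the same cardinality, set
$$ \Delta(J,S) = \left| \det \big( y(j) \big)_{j \in J, \, y \in S} \right|^2, $$
where the empty determinant is one. Otherwise set $\Delta(J,S) = 0$.
By the Cauchy-Binet formula,
\begin{equation}
\det \Big( \sum_{y \in \Omega} w_y \, yy^* \Big)_{J \times J} =
\sum_S \Delta(J,S) \, w^S. \label{CB}
\end{equation}
Taking $w = \mu$, we see that $P_J(S) = \Delta(J,S) \mu^S$ is a
probability measure on subsets of $\Omega$. For $J = \{1,..,n\}$ it
is called volume sampling, and it does not depend on the basis.
Differentiation of (\ref{CB}) at $w = \mu$ shows that a volume
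sample contains $y$ with probability $\mu_y$.

Let $y_1,..,y_n$ be a volume sample, listed in a uniformly random
order. Let $y_{n+1}, y_{n+2},...$ have law $\mu/n$, independently of
each other and of this sample. Every $y_i$ has law $\mu/n$, and the
construction does not involve $B$. We will show that $y_1,..,y_k$
satisfy the proposition.

\medskip For $N \in \{0,1,2,...\}^{\Omega}$ write
$Z_N = \sum_y N_y \, yy^*$, and define
\begin{equation}
F(N) = \det(Id + B Z_N) = \sum_{J,S} b^J \Delta(J,S) N^S,
\qquad h(N) = \log F(N). \label{F_def}
\end{equation}
Note that $0 \leq h(N) \leq \|B\| \sum_y N_y$. For
$y, y' \in \Omega$, possibly equal, let
$$ \kappa_N(y,y') = h(N + 1_y) + h(N + 1_{y'}) - h(N) - h(N + 1_y + 1_{y'}). $$

\begin{lemma}
The matrix $\kappa_N$ is positive semi-definite, and its entries are
non-negative. \label{kernel}
\end{lemma}

\emph{Proof:} Let $R = (B^{-1} + Z_N)^{-1}$. Then
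$F(N + 1_y) = F(N)(1 + y^* R y)$, and
$$ F(N + 1_y + 1_{y'}) = F(N) \left[ (1 + y^* R y)(1 + {y'}^* R y')
- |y^* R y'|^2 \right]. $$
The vectors $v_y = R^{1/2} y / \sqrt{1 + y^* R y}$ have length less
than one, and
$$ \kappa_N(y,y') = -\log \left( 1 - |v_y^* v_{y'}|^2 \right) =
\sum_{l=1}^{\infty} \frac{|v_y^* v_{y'}|^{2l}}{l}. $$
Each term is a positive multiple of an entrywise product of Gram
matrices and their conjugates. By Schur's product theorem, it is
positive semi-definite. \hfill $\square$

\medskip Let $\lambda = k/n$ and $\lambda_0 = \min \{1, \lambda\}$.
For $q \in (0, \lambda_0]^n$, denote by $Q$ the diagonal matrix with
entries $q_j$, and put $\rho_y = \lambda - y^* Q y \geq 0$. We
generate a random $N$ as follows:
\begin{enumerate}
\item Choose $J$ by including each $j$ with probability $q_j$,
independently. Write $p(J)$ for the probability of $J$. Given $J$,
choose $S$ according to $P_J$.
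\item Independently of $(J,S)$, let $N'_y$ be independent Poisson
variables with means $\rho_y \mu_y$. Set $N = 1_S + N'$.
\end{enumerate}
The first step is the usual representation of a determinantal
process as a mixture of projection processes \cite{HKPV}.
Superpositions of determinantal and Poisson samples also occur in
experimental design, see \cite{PB}. Define $\Phi(q) = \EE h(N)$.

\begin{lemma}
The function $\Phi$ is non-decreasing in each coordinate.
\label{monotone}
\end{lemma}

\emph{Proof:} Put $x_y = \sqrt{\mu_y} \, y$. For $z \in \CC^{\Omega}$
let $M = \sum_y (z_y - 1) x_y x_y^*$, and write $z^N = \prod_y z_y^{N_y}$.
By isotropy, $Id + QM = Id - Q + Q \sum_y z_y x_y x_y^*$. Expanding
the determinant in principal minors and using (\ref{CB}), we get
$\det(Id + QM) = \EE z^S$. Hence the generating function of $N$ is
\begin{equation}
G(z) = \EE z^N = \det(Id + QM) \, e^{\tr ((\lambda Id - Q) M)}. \label{generating}
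\end{equation}
Consider the entire matrix-valued function
$$ W(z) = \det Q \cdot e^{\sum_y \rho_y \mu_y (z_y - 1)}
\adj \Big( Q^{-1} - Id + \sum_y z_y x_y x_y^* \Big) = \sum_N W_N z^N. $$
It equals $G(z) (Id + QM)^{-1} Q$ wherever the inverse exists. We
claim that $W_N \geq 0$ for all $N$. Indeed,
$v^* \adj(C) v = \det(C + vv^*) - \det C$ for any matrix $C$ and any
$v \in \CC^n$. Take $C = Q^{-1} - Id + \sum z_y x_y x_y^*$, and write
$Q^{-1} - Id \geq 0$ as a sum of matrices of the form $ww^*$. By the
Cauchy-Binet formula, the difference of the two determinants is a
polynomial in $z$ with non-negative coefficients. The exponential
factor has non-negative Taylor coefficients as well, and the claim
follows.

Fix $j$ and let $D = e_j e_j^*$. Differentiating (\ref{generating}),
\begin{align*}
\frac{\partial G}{\partial q_j}
& = G \cdot \tr \left( DM \left[ (Id + QM)^{-1} - Id \right] \right)
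= - \tr (DMWM) \\
& = - \sum_{y, y'} (z_y - 1)(z_{y'} - 1) \,
\big( x_y^* W(z) x_{y'} \big) \big( x_{y'}^* D x_y \big).
\end{align*}
By continuity the resulting identity holds for all $z$. We apply to
it the linear functional that sends $z^N$ to $h(N)$. This is
legitimate, and commutes with the differentiation, because $h$ grows
at most linearly while by Cauchy's estimates all the Taylor
coefficients involved decay exponentially, locally uniformly in $q$.
The functional sends $(z_y - 1)(z_{y'} - 1) z^N$ to
$-\kappa_N(y,y')$. Therefore,
$$ \frac{\partial \Phi}{\partial q_j} = \sum_N \sum_{y,y'} \kappa_N(y,y')
\big( x_y^* W_N x_{y'} \big) \big( x_{y'}^* D x_y \big). $$
For a fixed $N$, each of the three factors is a positive
semi-definite matrix indexed by $(y,y')$. So is their entrywise
product, and hence the sum of its entries is non-negative.
\hfill $\square$

\begin{lemma}
For any $q \in (0, \lambda_0]^n$,
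$$ \EE \log \det \Big( Id + B \sum_{i=1}^k y_i y_i^* \Big) \geq \Phi(q). $$
\label{fixed_size}
\end{lemma}

\emph{Proof:} By Lemma \ref{monotone} we may assume that
$Q = \lambda_0 Id$. In this case $Z_N$ has the law of
$\sum_{i \leq \tau} y_i y_i^*$, where $\tau$ is independent of the
$y_i$'s and $\EE \tau = k$. Indeed, if $\lambda \geq 1$ then $S$ is a
volume sample and $\rho \equiv \lambda - 1$, so we take $\tau - n$ to
be Poisson with mean $k - n$. If $\lambda < 1$ then
$G(z) = \det(Id + \lambda M)$. This is the generating function of a
volume sample whose points are retained independently with
probability $\lambda$, so we take $\tau$ to be binomial with
parameters $n$ and $\lambda$.

Let $\psi(m) = \EE \log \det (Id + B \sum_{i \leq m} y_i y_i^*)$.
Unless $m + 1 = n$, interchanging $y_{m+1}$ and $y_{m+2}$ preserves
the law of the sequence. Since the entries of $\kappa_N$ are
non-negative, $\psi(m) + \psi(m+2) \leq 2 \psi(m+1)$ for such $m$.
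Thus $\psi$ is concave on $\{0,..,n\}$ and on $\{n, n+1,...\}$. The
values of $\tau$ lie in one of these two sets, and Jensen's
inequality yields $\Phi(q) = \EE \psi(\tau) \leq \psi(k)$.
\hfill $\square$

\begin{lemma}
For any $q \in (0, \lambda_0)^n$ we have
$\Phi(q) \geq \sum_j \varphi(b_j, q_j)$, where
$$ \varphi(b,r) = r \log \frac{\lambda b}{r} - r - (1-r) \log(1-r)
- (\lambda - r) \log \Big( 1 - \frac{r}{\lambda} \Big). $$
\label{entropy}
\end{lemma}

\emph{Proof:} Let $\Pi$ be the joint law of independent Poisson
variables with means $\lambda \mu_y$. Since
$\sum \rho_y \mu_y = \lambda n - \tr Q$, the probability of a triple
$(J,S,N)$ with $N' = N - 1_S \geq 0$ is
$$ p(J) \Delta(J,S) \mu^S \, e^{\tr Q - \lambda n}
\prod_y \frac{(\rho_y \mu_y)^{N'_y}}{N'_y!}
= \Pi(N) \, \Delta(J,S) \, N^S \, \omega, $$
where
$$ \omega = p(J) \, e^{\tr Q} \lambda^{-|J|} \prod_y (\rho_y / \lambda)^{N'_y} > 0. $$
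By (\ref{F_def}),
$$ \EE \frac{b^J}{\omega F(N)} =
\sum_N \frac{\Pi(N)}{F(N)} \sum_{J,S} b^J \Delta(J,S) N^S = 1. $$
Hence, by Jensen's inequality,
\begin{align*}
\Phi(q) \geq \EE \log \frac{b^J}{\omega}
= \sum_j \Big[ q_j \log \frac{\lambda b_j}{q_j} - q_j & - (1 - q_j) \log (1 - q_j) \Big] \\
& - \sum_y \mu_y \rho_y \log \frac{\rho_y}{\lambda}.
\end{align*}
Now, $\rho_y = \sum_j |y(j)|^2 (\lambda - q_j)$ is a convex
combination, the function $t \mapsto t \log (t/\lambda)$ is convex,
and $\sum_y \mu_y |y(j)|^2 = 1$ for every $j$. Consequently,
$$ \sum_y \mu_y \rho_y \log \frac{\rho_y}{\lambda} \leq
\sum_j (\lambda - q_j) \log \Big( 1 - \frac{q_j}{\lambda} \Big), $$
which proves the lemma. \hfill $\square$

\medskip It remains to choose $q$. For $b > 0$ let
$$ r(b) = \int \frac{bt}{1 + bt} \, d\nu_{\lambda}(t) \in (0, \lambda_0). $$
For $x > 0$, the Stieltjes transform
$m = \int (x+t)^{-1} d\nu_{\lambda}(t)$ satisfies the
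Marchenko-Pastur equation $1/m = x + \lambda/(1+m)$, see \cite{MP}.
At $x = 1/b$ we have $m = b(1 - r(b))$, and the equation says that
$r = r(b)$ solves $b(1-r)(\lambda - r) = r$. Thus
$$ \frac{\partial \varphi}{\partial r} = \log \frac{b(1-r)(\lambda - r)}{r} $$
vanishes at $r = r(b)$, and
$\frac{d}{db} \varphi(b, r(b)) = r(b)/b$. Also,
$\varphi(b, r(b)) \to 0$ as $b \to 0$, because $r(b) \leq \lambda b$.
Integrating,
$$ \varphi(b, r(b)) = \int \log(1 + bt) \, d\nu_{\lambda}(t). $$
Lemma \ref{fixed_size} and Lemma \ref{entropy}, with $q_j = r(b_j)$,
now give Proposition \ref{selection}.

\section{Gaussian operators are extremal}
\label{gaussian}

We begin with the properties of $\gamma$. The concavity will be used
in Section \ref{cotype_section}.

\begin{lemma}
The function $\gamma$ is continuous and increasing on $[0,\infty)$,
and $\gamma^2$ is concave. Moreover, $\gamma(1) = \frac{8}{3\pi}$, and
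$\gamma(\lambda) = 1 - \frac{1}{8\lambda} + O(\lambda^{-2})$ as
$\lambda \to \infty$. \label{gamma}
\end{lemma}

\emph{Proof:} The substitution $t = |1 + \sqrt{\lambda} e^{i\theta}|^2$
shows that $\gamma(\lambda) = \sqrt{\lambda} \, \alpha(\lambda)$ for
$\lambda \leq 1$ and $\gamma(\lambda) = \alpha(1/\lambda)$ for
$\lambda \geq 1$, where
$$ \alpha(s) = \frac{2}{\pi} \int_0^{\pi}
\frac{\sin^2 \theta \, d\theta}{|1 + \sqrt{s} e^{i\theta}|}
\qquad (0 \leq s \leq 1). $$
Let $c_j = 4^{-j} \binom{2j}{j}$. We expand
$(1 + \sqrt{s} e^{\pm i \theta})^{-1/2}$ and find that for $j \geq 1$,
the coefficient of $s^j$ in $\alpha$ is $c_j^2 - c_{j-1} c_{j+1}$.
That is,
$$ \alpha(s) = 1 - \sum_{j=1}^{\infty} \frac{c_j^2 \, s^j}{(2j-1)(j+1)}
= 1 - \frac{s}{8} - \frac{s^2}{64} - \frac{5 s^3}{1024} - \dots $$
This is the hypergeometric series
${}_2F_1(\frac12, -\frac12; 2; s)$, and Gauss's summation formula
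gives $\alpha(1) = \frac{8}{3\pi}$ and $\alpha'(1) = -\frac{2}{3\pi}$.
The function $(\alpha')^2$ has non-negative Taylor coefficients, so
it lies below its chord. Hence for $0 \leq s < 1$,
$$ \alpha'(s)^2 \leq 0.016 + 0.030 s < 0.026 + 0.024 s \leq
\frac{8}{3\pi} \Big( \frac{1}{32} + \frac{15 s}{512} \Big)
\leq -\alpha(s) \alpha''(s). $$
Therefore $\alpha^2$ is concave and decreasing on $[0,1]$. It follows
that $\lambda \alpha^2(\lambda)$ is concave on $[0,1]$, and that
$\alpha^2(1/\lambda)$ is concave and increasing on $[1, \infty)$.
Both have derivative $\alpha^2(1)/2$ at $\lambda = 1$, so $\gamma^2$
is concave and increasing on $[0, \infty)$. \hfill $\square$

\medskip We turn to the second half of Theorem \ref{summing}. Let
$m = n^2$, let $\Gamma$ be an $n \times m$ matrix of independent
standard Gaussian variables, with columns $\xi_1,..,\xi_m$, and
define
$$ T: \ell_2^n \to \ell_{\infty}^m, \qquad Tx = (\xi_j^* x)_{j \leq m}. $$
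Recall that a $1$-Lipschitz function of a standard Gaussian vector
exceeds its mean by $t$ with probability at most $e^{-t^2/2}$
(e.g. \cite{L}). With probability tending to one,
$|\xi_j|^2 \geq (1 - o(1)) n$ for all $j$, and the operator norm
satisfies $\|\Gamma\|^2 \leq (1 + o(1)) m$. Testing $T$ on the
vectors $\xi_j / \|\Gamma\|$, we get
\begin{equation}
\pi_2(T) \geq (1 - o(1)) n. \label{lower_pi}
\end{equation}

Fix $\lambda > 0$ and let $k = \lceil \lambda n \rceil$, so that
$k \leq m$ for large $n$. Suppose that
$\sum_{i=1}^k x_i x_i^* \leq Id$. Assign to each $i$ an index $j$
with $\|Tx_i\| = |\xi_j^* x_i|$, and let $H_j$ be the sum of
$x_i x_i^*$ over the $i$'s assigned to $j$. There is a set $S$ of
exactly $k$ indices outside of which $H_j = 0$. For $j \in S$ put
$z_j = H_j \xi_j / (\xi_j^* H_j \xi_j)^{1/2}$, or $z_j = 0$ if the
denominator vanishes. By the Cauchy-Schwarz inequality
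$z_j z_j^* \leq H_j$, so the $z_j$ are the columns of a contraction.
For a suitable unit vector $\theta \in \RR^S$,
$$ \Big( \sum_i \|Tx_i\|^2 \Big)^{1/2} =
\Big( \sum_{j \in S} (z_j^* \xi_j)^2 \Big)^{1/2} =
\sum_{j \in S} \theta_j z_j^* \xi_j \leq \| \Gamma_{S,\theta} \|_1, $$
where $\Gamma_{S,\theta}$ is the matrix with columns
$\theta_j \xi_j$, $j \in S$. The right-hand side is a seminorm in
$\theta$. At the cost of a factor $(1 - 1/n)^{-1}$, we may therefore
restrict $\theta$ to a $\frac{1}{n}$-net of the sphere, of
cardinality at most $(3n)^k$. This leaves at most $(3n^3)^k$ pairs
$(S, \theta)$.

For a fixed pair, $\|\Gamma_{S,\theta}\|_1$ is a $1$-Lipschitz
function of $\Gamma$ in the Hilbert-Schmidt norm. Its mean
$\EE \tr ( \sum_{j \in S} \theta_j^2 \xi_j \xi_j^* )^{1/2}$ is a
concave and symmetric function of the numbers $\theta_j^2$, so it is
largest when they all equal $1/k$. By the Marchenko-Pastur theorem
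\cite{MP}, the expected spectral distribution of
$\frac{1}{n} \sum_{j \in S} \xi_j \xi_j^*$ converges weakly to
$\nu_{\lambda}$. Its first moment is bounded, and hence
$$ \EE \|\Gamma_{S,\theta}\|_1 \leq \frac{n^{3/2}}{\sqrt{k}}
\Big( \int \sqrt{t} \, d\nu_{\lambda}(t) + o(1) \Big)
= (\gamma(\lambda) + o(1)) n. $$
The probability that the mean is exceeded by $n^{2/3}$ for some pair
is at most $(3n^3)^k \exp(-n^{4/3}/2)$, which tends to zero. In view
of (\ref{lower_pi}), for any fixed $\lambda, \eps > 0$, with
probability tending to one,
\begin{equation}
\pi_2^{(\lceil \lambda n \rceil)}(T) \leq (\gamma(\lambda) + \eps/2) \, \pi_2(T).
\label{one_ratio}
\end{equation}
Choose $0 < \lambda_1 < \dots < \lambda_l$ so that consecutive terms
of the sequence $0, \gamma(\lambda_1),.., \gamma(\lambda_l), 1$
differ by at most $\eps/2$. For large $n$ there is a $T \neq 0$ that
satisfies (\ref{one_ratio}) for all of these values. Since
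$\pi_2^{(k)}(T)$ is non-decreasing in $k$ and is at most $\pi_2(T)$,
we obtain $\pi_2^{(k)}(T) \leq (\gamma(k/n) + \eps) \pi_2(T)$ for
every $k$. The proof of Theorem \ref{summing} is complete.

\section{Type and cotype}
\label{cotype_section}

For $u: \ell_2^m \to X$ write
$\ell(u) = ( \EE \| \sum g_i u e_i \|^2 )^{1/2}$. If $V$ is a
contraction from a Euclidean space to $\ell_2^m$, then
$\ell(uV) \leq \ell(u)$. To see this, add an independent Gaussian
vector with covariance $Id - VV^*$ and use Jensen's inequality.

Let $\dim X = n$, let $x_1,..,x_m \in X$, and define $u e_i = x_i$.
For any contraction $V: \ell_2^k \to \ell_2^m$ we have
$( \sum \|uVe_i\|^2 )^{1/2} \leq C_2^{(k)}(X) \ell(u)$. Hence by
(\ref{main_ineq}),
$$ \gamma(k/n) \Big( \sum_i \|x_i\|^2 \Big)^{1/2} \leq
\gamma(k/n) \pi_2(u) \leq \pi_2^{(k)}(u) \leq C_2^{(k)}(X) \, \ell(u). $$
This is the first inequality of Theorem \ref{cotype}. The second one
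follows by trace duality, as in \cite{T1}. Choose
$v: X \to \ell_2^m$ such that $\tr(vu) = \ell(u)$ and
$|\tr(vw)| \leq \ell(w)$ for all $w: \ell_2^m \to X$. Let $\sigma(z)$
be the norm of the functional $x \mapsto z^* v x$ on $X$. Then
$\sigma$ is a seminorm on $\ell_2^m$ whose kernel has codimension at
most $n$. Let $V$ be a contraction with columns $z_1,..,z_k$. There
is an operator $w: \ell_2^k \to X$ with $\sum \|we_i\|^2 = 1$ such
that
$$ \Big( \sum_{i=1}^k \sigma^2(z_i) \Big)^{1/2} = \sum_{i=1}^k z_i^* v w e_i
= \tr(v w V^*) \leq \ell(w) \leq T_2^{(k)}(X). $$
We apply (\ref{main_ineq}) to the quotient map from $\ell_2^m$ to the
normed space defined by $\sigma$, and conclude that
$$ \ell(u) = \sum_{i=1}^m e_i^* v x_i \leq \sum_{i=1}^m \sigma(e_i) \|x_i\|
\leq \frac{T_2^{(k)}(X)}{\gamma(k/n)} \Big( \sum_i \|x_i\|^2 \Big)^{1/2}. $$

\medskip It remains to construct the spaces of Theorem \ref{cotype}.
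We take many copies of the operator from Section \ref{gaussian}, and
add to the norm a term which dominates the Gaussian averages, yet
contributes little to $\sum \|x_i\|^2$.

Fix $\lambda > 0$ and $0 < \eps < 1$. By Theorem \ref{summing} there
are an integer $n$ and an operator $T$ defined on $\ell_2^n$ such
that
\begin{equation}
\pi_2(T) = 1, \qquad \pi_2^{(l)}(T)^2 \leq \gamma^2(l/n) + \eps
\quad \text{for all } l. \label{block}
\end{equation}
Let $a = (\EE |g_1|^p)^{1/p}$. If $\xi$ is a standard Gaussian vector
in $\KK^n$, then $\EE |\xi|^p / \EE |g_1|^p$ grows polynomially in
$p$. We may thus fix $p > 2$ so large that
$$ (\EE |\xi|^p)^{1/p} \leq (1 + \eps) a, \qquad \eps^{-1/p} \leq 1 + \eps. $$
From now on $m \to \infty$, and all other parameters are fixed. Put
$$ \delta = m^{-1/(2p)}, \qquad R = \delta m^{1/p} a = m^{1/(2p)} a. $$
For $x = (x(1),..,x(m)) \in (\KK^n)^m$ write
$|x|_p = ( \sum_j |x(j)|^p )^{1/p}$, and let $X$ be the space
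$(\KK^n)^m$ with the norm
$$ \|x\| = \max \Big\{ \max_{j \leq m} \|Tx(j)\|, \ \delta |x|_p \Big\}. $$

\begin{lemma}
We have
$$ C_2(X)^2 \geq \frac{1 - \eps - o(1)}{(1 + \eps)^2} \cdot \frac{m}{R^2}, $$
while for any $k \leq \lambda n m$,
$$ C_2^{(k)}(X)^2 \leq (1 + \eps)^2 \left( \gamma^2(\lambda) + 2 \eps + o(1) \right)
\frac{m}{R^2}. $$
\label{space}
\end{lemma}

\emph{Proof:} Choose finitely many $z_i \in \KK^n$ with
$\sum z_i z_i^* \leq Id$ and $\sum \|Tz_i\|^2 \geq 1 - \eps$, and
place a copy of this family in each of the $m$ blocks. The sum of the
squared norms of the resulting vectors is at least $(1 - \eps) m$.
Their Gaussian average is at most $\ell(Id: \ell_2^{nm} \to X)$, which
is bounded by $O(\sqrt{\log m}) + (1 + \eps) R$. Since $R$ is a
positive power of $m$ times a constant, the first assertion follows.

For the second, let $x_1,..,x_k \in X$ satisfy
$\EE \| \sum g_i x_i \|^2 = 1$. Partition the indices into sets
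$I_0, I_1,..,I_m$, such that $\|x_i\| = \delta |x_i|_p$ for
$i \in I_0$, and $\|x_i\| = \|Tx_i(j)\|$ for $i \in I_j$, $j \geq 1$.
As $|x|_p \leq |x|_2 \leq m^{1/2 - 1/p} |x|_p$,
\begin{equation}
\sum_{i \in I_0} \|x_i\|^2 \leq \delta^2 \, \EE \Big| \sum_{i=1}^k g_i x_i \Big|_2^2
\leq m^{1 - 2/p} = o(m/R^2). \label{negligible}
\end{equation}
Define a random vector $\zeta \in X$ by
$\zeta(j) = \sum_{i \in I_j} g_i x_i(j)$. Let $\eta_0,..,\eta_m$ be
independent random signs, and let $D_{\eta}$ be the isometry of $X$
that multiplies the $j$-th block by $\eta_j$. Then
$$ \zeta = \EE_{\eta} \, D_{\eta} \sum_{j=0}^m \eta_j \sum_{i \in I_j} g_i x_i, $$
so $\EE \|\zeta\|^2 \leq 1$. The blocks $\zeta(j)$ are independent.
Let $s_j^2$ be the operator norm of
$\sum_{i \in I_j} x_i(j) x_i(j)^*$, the covariance of $\zeta(j)$.
Projecting onto top eigenvectors, we may write
$|\zeta(j)| \geq s_j |g'_j|$ with independent standard Gaussian
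variables $g'_j$. Order the blocks so that $s_1 \geq \dots \geq s_m$,
and set $r = \lceil \eps m \rceil$ and
$s^2 = \frac{1}{r} \sum_{j \leq r} s_j^2$. The expression
$\EE ( \sum_{j \leq r} s_j^p |g'_j|^p )^{2/p}$ is a convex and
symmetric function of $s_1^2,..,s_r^2$. By this, the law of large
numbers and Fatou's lemma,
$$ 1 \geq \delta^2 \, \EE |\zeta|_p^2 \geq
\delta^2 s^2 \, \EE \Big( \sum_{j \leq r} |g'_j|^p \Big)^{2/p}
\geq (1 - o(1)) \, \eps^{2/p} s^2 R^2. $$
Thus $s \leq (1 + \eps + o(1))/R$. By the definition of $s_j$, for
$j \geq 1$,
$$ \sum_{i \in I_j} \|x_i\|^2 \leq s_j^2 \, \pi_2^{(|I_j|)}(T)^2, $$
where $\pi_2^{(0)} = 0$. For $j \leq r$ we bound the last factor by
one. For $j > r$ we use $s_j \leq s$ and (\ref{block}). Since
$\sum |I_j| \leq \lambda n m$, and $\gamma^2$ is concave and
increasing,
$$ \sum_{i \notin I_0} \|x_i\|^2 \leq r s^2 +
s^2 \sum_{j=1}^m \Big( \gamma^2 \Big( \frac{|I_j|}{n} \Big) + \eps \Big)
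\leq m s^2 \left( \gamma^2(\lambda) + 2 \eps + o(1) \right). $$
Together with (\ref{negligible}), this is the second assertion.
\hfill $\square$

\medskip We have $\dim X = nm$, and $\eps$ may be taken arbitrarily
small. Hence Lemma \ref{space} completes the proof of Theorem
\ref{cotype}.

\medskip \emph{Remarks:}
\begin{enumerate}
\item For $k = n$, the contraction $V$ in Section \ref{contact} may
be chosen to be an isometry. If the Euclidean ball is the ellipsoid
of maximal volume in the unit ball of a norm on $\RR^n$, then by
John's theorem Lemma \ref{ellipsoid} holds with $A = Id$. So there is
an orthonormal basis with
$\sum \|z_i\|^2 \geq \frac{64}{9\pi^2} n > 0.72 n$. The
Dvoretzky-Rogers lemma \cite{DR} gives $(n+1)/2$.
\item The optimality in our theorems is asymptotic in the dimension.
We do not know whether $\gamma$ is optimal for the type $2$ constant,
or for (\ref{main_ineq}) when $T$ is required to be the identity of a
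normed space.
\end{enumerate}

\end{document}
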